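\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A Fourier proof of the Alexandrov-type theorem]{A Fourier proof of the Alexandrov-type theorem for singular capillary CMC hypersurfaces}
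\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Xia-Zhang's theorem that a singular capillary CMC hypersurface in the half-space is a finite union of spheres and spherical caps of the same radius. The proof covers every contact angle and does not need their assumption that the contact line is smooth. The main tool is Plancherel's identity for a matrix-valued measure built from the first variation.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexandrov \cite{Ale62}, round spheres are the only closed, connected, embedded hypersurfaces of constant mean curvature (CMC) in $\R^{n+1}$. Besides the original proof by moving planes, there is an integral proof based on the torsion function, due to Reilly \cite{Rei77} and Ros \cite{Ros87}, and one based on parallel hypersurfaces, due to Montiel-Ros \cite{MR91}. Delgadino-Maggi carried the last of these over to sets of finite perimeter.

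\begin{thmx}[{\cite[Theorem 1]{DM19}}]
If a set of finite perimeter and finite volume in $\R^{n+1}$ is critical for the perimeter under a volume constraint, then it is equivalent to a finite union of balls of the same radius.
\end{thmx}

Their method was developed further by De Rosa-Kolasi\'nski-Santilli \cite{DKS20} and Maggi-Santilli \cite{MS23}.

The corresponding problem in the half-space $\R^{n+1}_+=\{x_{n+1}>0\}$ describes a liquid drop resting on a plane. Smooth equilibria were classified by Wente \cite{Wen80} with moving planes. Integral proofs were later given by Jia-Xia-Zhang \cite{JXZ23} in the manner of Reilly (see also \cite{DW22}), and by Jia-Wang-Xia-Zhang \cite{JWXZ25} in the manner of Montiel-Ros. Singular equilibria were treated by Xia-Zhang \cite{XZ23}, whose setting we now recall.

\begin{definition}[$\mcA$-functional]
Let $\theta\in(0,\pi)$ and $c>0$. For a bounded set of finite perimeter $\Om\subset\overline{\R^{n+1}_+}$, put
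\[
\mcA(\Om)=P(\Om;\R^{n+1}_+)-\cos\theta\,P(\Om;\p\R^{n+1}_+)-c|\Om|.
\]
We call $\Om$ \emph{stationary} for $\mcA$ if $\frac{\rm d}{{\rm d}t}\big|_{t=0}\mcA(\psi_t(\Om))=0$ whenever $\psi_t$ is the flow of a smooth, compactly supported vector field tangent to $\p\R^{n+1}_+$.
\end{definition}

\begin{definition}
If $\Om$ is moreover relatively open, we write
\[
\Sigma=\p_{\rm rel}\Om=\overline{\p\Om\cap\R^{n+1}_+},\qquad \Gamma=\Sigma\cap\p\R^{n+1}_+ .
\]
The set $\reg\Sigma$ consists of the points near which $\Sigma$ is a $C^2$-hypersurface whose boundary, if any, lies in $\p\R^{n+1}_+$. Its complement in $\Sigma$ is the compact set $\sing\Sigma$. A \emph{$\theta$-cap} of radius $r$ is a set $\p B_r(a)\cap\overline{\R^{n+1}_+}$ with $a_{n+1}=-r\cos\theta$.
\end{definition}

Since $\mcA$ does not see null sets, a statement about $\Sigma$ requires a choice of representative. As in \cite[Section 2]{XZ23}, we take $\Om$ to be \emph{normalized}: $\Sigma$ is the support of $\mcH^n\llcorner(\p^*\Om\cap\R^{n+1}_+)$, where $\p^*\Om$ is the reduced boundary. Our purpose is to give a short proof of the following result.

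\begin{theorem}\label{Thm-main}
Let $\theta\in(0,\pi)$ and $c>0$. Suppose that a bounded, relatively open set of finite perimeter $\Om\subset\overline{\R^{n+1}_+}$ is stationary for $\mcA$ and satisfies $\mcH^{n-1}(\sing\Sigma)=0$. Then $\Sigma$ is a finite union of $\theta$-caps and spheres, all of radius $n/c$.
\end{theorem}

\begin{remark}
Let us compare this statement with the earlier ones.
\begin{enumerate}
\item Theorem \ref{Thm-main} is \cite[Theorem 1.3]{XZ23}, without the hypothesis made there that $\Gamma$ is a smooth $(n-1)$-manifold.
\item For $\theta\ge\pi/2$ more is known. De Rosa-Neumayer-Resende \cite{DNR25} obtain the classification with no regularity assumption when $\theta\in[\pi/2,2\pi/3)$, and for all $\theta\in[\pi/2,\pi)$ when the tangential part of $\Gamma$ is $\mcH^n$-negligible. Their theorems do not cover $\theta<\pi/2$.
\end{enumerate}
\end{remark}

Both \cite{XZ23} and \cite{DNR25} prove a Heintze-Karcher inequality for singular sets by sweeping out $\Om$ with segments issuing from $\Sigma$. The difficulty is to control the segments that start at singular points. In \cite{XZ23} this takes a $C^{1,1}$-rectifiability theorem for the level sets of a shifted distance function, a blow-up analysis, boundary maximum principles for cones, and Sch\"atzle's strong maximum principle.

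We use none of these tools, nor Allard's regularity theorem. To explain the idea, suppose that $c=n$ and that $\Om$ stays away from $\p\R^{n+1}_+$. Let $\nu$ be the outer unit normal, and consider the matrix-valued measure
\[
\M=I\,\mcL^{n+1}\llcorner\Om-\nu\otimes\nu\,\mcH^n\llcorner\Sigma .
\]
For the unit ball, $\M$ is the Hessian of $\frac12\min\{|x|^2-1,0\}$. In general, stationarity says that $\Div\M=\nabla\tr\M$. On the Fourier side this gives $|\widehat\M|^2-|\tr\widehat\M|^2\ge0$, with equality everywhere only if the rows of $\M$ are curl-free. On the other hand, Plancherel's identity bounds the integral of this function by $n\big(P(\Om)-(n+1)|\Om|\big)$, which is zero by Minkowski's formula. So $\M$ is curl-free, and on $\reg\Sigma$ this means that $x-\nu(x)$ is locally constant. In the capillary case we reflect across $\p\R^{n+1}_+$ and add to $\M$ one term carried by the wetted region.

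The pointwise inequality in Fourier space is Tartar's inequality for divergence-free matrix fields \cite{Tar85} (see also \cite{CMO20}), applied to $(\tr\M)I-\M$. The same quadratic form appears as $|\nabla^2u|^2-(\Delta u)^2$ in \cite{Rei77}, and our argument may be viewed as a version of Reilly's in which no boundary value problem is solved. We are not aware of an earlier use of Tartar's inequality for Alexandrov-type theorems.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{Sec-2} records standard consequences of stationarity. Section \ref{Sec-3} shows that $\M$ is curl-free, and Section \ref{Sec-4} deduces Theorem \ref{Thm-main}.

\section{Preliminaries}\label{Sec-2}

\subsection{Notations}
From now on $\Om$ is as in Theorem \ref{Thm-main}, rescaled so that $c=n$. We write $x=(x',x_{n+1})$, identify $\p\R^{n+1}_+$ with $\R^n$, and set $e=(0,\dots,0,1)$ and $\sigma=\cos\theta$. Let $\nu=(\nu',\nu_{n+1})$ be the outer unit normal of $\Om$, and put
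\[
\mu=\mcH^n\llcorner(\p^*\Om\cap\R^{n+1}_+),\qquad T=\p^*\Om\cap\R^n,\qquad \lambda=\mcH^n\llcorner T .
\]
The total masses of $\mu$ and $\lambda$ are denoted by $|\Sigma|$ and $|T|$. The Gauss-Green formula \cite[Chapters 15--16]{Mag12} reads
\begin{equation}\label{eq-GG}
\int_\Om\Div X\rd x=\int X\cdot\nu\rd\mu-\int X\cdot e\rd\lambda .
\end{equation}
For matrices, $A:B$ and $|A|$ are the Hilbert-Schmidt product and norm. Thus $\Div_\Sigma X=(I-\nu\otimes\nu):\nabla X$ and $\Div_{\R^n}X=(I-e\otimes e):\nabla X$.

\subsection{Critical points of the $\mcA$-functional}
By the first variation formulas for area and volume \cite[Chapter 17]{Mag12}, stationarity gives
\begin{equation}\label{eq-FV}
\int\Div_\Sigma X\rd\mu-\sigma\int\Div_{\R^n}X\rd\lambda=n\int_\Om\Div X\rd x=n\int X\cdot\nu\rd\mu
\end{equation}
for every smooth $X$ tangent to $\R^n$. No condition on the support of $X$ is needed, since $\Om$ is bounded. The choice $X(x)=x$ yields the Minkowski-type formula
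\begin{equation}\label{eq-Mink}
|\Sigma|-\sigma|T|=(n+1)|\Om| .
\end{equation}

Let $R$ be the reflection across $\R^n$ and let $\chi$ be the characteristic function of $\Om\cup R\Om$. Set $\bar\mu=\mu+R_\#\mu$, and extend $\nu$ to the lower half-space by $\nu(Rx)=R\nu(x)$. For an \emph{arbitrary} smooth $X$, the field $X(x)+RX(Rx)$ is tangent to $\R^n$. Inserting it in \eqref{eq-FV}, we get
\begin{equation}\label{eq-double}
\int\Div_\Sigma X\rd\bar\mu-2\sigma\int\Div_{\R^n}X\rd\lambda=n\int\chi\Div X\rd x=n\int X\cdot\nu\rd\bar\mu .
\end{equation}

We recall the monotonicity formula \cite[Theorem 17.6]{Sim83}: if a rectifiable $n$-varifold $V$ in $\R^{n+1}$ satisfies $|\de V(X)|\le\Lambda\int|X|\rd\|V\|$ for all $X\in C_c^1$, then $\exp(\Lambda r)\,r^{-n}\|V\|(B_r(x))$ is nondecreasing in $r$ for every $x$. By \eqref{eq-double}, this applies with $\Lambda=n$ to the varifold with weight $\bar\mu+2\mcH^n\llcorner\R^n-2\sigma\lambda\ge\mu$. Hence there is a constant $C$ such that
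\begin{equation}\label{eq-growth}
\mu(B_r(x))\le Cr^n\qquad\text{for all }x\in\R^{n+1},\ 0<r\le1 .
\end{equation}
Such reflection arguments are standard, see \cite{GJ86,KT17}.

\subsection{The regular part}
Let $\Gamma_0$ be the set of points of $\Gamma\cap\reg\Sigma$ at which the tangent plane of $\Sigma$ is not horizontal. Let $\eta$ be the outer unit conormal along the boundary $\p(\reg\Sigma)$ of the manifold $\reg\Sigma$.

\begin{lemma}\label{Lem-reg}
The following statements hold.
\begin{enumerate}
\item The hypersurface $\reg\Sigma\cap\R^{n+1}_+$ has mean curvature $n$ with respect to $\nu$. Moreover $\mu=\mcH^n\llcorner\reg\Sigma$, and $\nu'\neq0$ holds $\mu$-a.e.
\item Near each point of $\Gamma_0$, the set $T$ is equivalent to one side of a $C^2$-hypersurface of $\R^n$. Young's law $\nu_{n+1}=\sigma$ holds on $\Gamma_0$, where $\nu$ is extended to $\Gamma_0$ by continuity along $\Sigma$.
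\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (1)} A small neighborhood of a point of $\reg\Sigma\cap\R^{n+1}_+$ is divided by $\Sigma$ into two connected parts. As $\Sigma=\spt\mu$, exactly one of them lies in $\Om$, and the other misses $\Om$. So $\mu=\mcH^n\llcorner\Sigma$ there, and \eqref{eq-FV} shows that the mean curvature is $n$. By continuity, the second fundamental form vanishes nowhere on $\reg\Sigma$. The differential of a $C^1$-map vanishes a.e.\ on each level set. Applying this to the Gauss map, we see that the regular points with horizontal tangent plane form an $\mcH^n$-null set. Since $x_{n+1}\ge0$ on $\Sigma$, we have $\Gamma_0\subset\p(\reg\Sigma)$. Thus $\Gamma\cap\reg\Sigma$ is $\mcH^n$-null, as is $\sing\Sigma$, and (1) follows.

{\bf (2)} Near a point of $\Gamma_0$, extend $\Sigma$ across its boundary to a $C^2$-hypersurface transversal to $\R^n$. As in (1), $\Om$ is locally the part of the half-space on one side of this hypersurface, which gives the first claim. Let $\bar\nu$ be the outer unit normal of $T$ in $\R^n$ and let $\alpha$ be the interior angle of $\Om$ along $\Gamma_0$, so that
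\[
\eta=\cos\alpha\,\bar\nu-\sin\alpha\,e,\qquad \nu=\sin\alpha\,\bar\nu+\cos\alpha\,e .
\]
For $X$ tangent to $\R^n$ and supported near the point, the divergence theorem turns \eqref{eq-FV} into $\int_{\Gamma_0}X\cdot(\eta-\sigma\bar\nu)\rd\mcH^{n-1}=0$. Hence $\cos\alpha=\sigma$.
\end{proof}

\section{Curl-free property of $\M$}\label{Sec-3}

Define a finite, compactly supported measure on $\R^{n+1}$, with values in the symmetric matrices, by
\begin{equation}\label{eq-M}
\M=\chi I\,\mcL^{n+1}-\nu\otimes\nu\,\bar\mu+2\sigma\,e\otimes e\,\lambda .
\end{equation}
This section is devoted to the following theorem.

\begin{theorem}\label{Thm-curl}
For all $j,k,l$, we have $\p_l\M_{jk}=\p_k\M_{jl}$ in the sense of distributions.
\end{theorem}

We shall use the functions
\[
h_\ep(t)=\ep^{-1}\exp(-\pi t^2/\ep^2),\qquad \zeta_\ep(t)=2\int_0^th_\ep(s)\rd s .
\]
Note that $\zeta_\ep(0)=0$, and that for $t>0$ we have $0<\zeta_\ep(t)<1$ and $\zeta_\ep(t)\to1$ as $\ep\to0$.

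\subsection{The contact measure}
The measure $m$ below is the vertical force that $\Sigma$ exerts on the plane. Its construction is the usual one for varifolds with free boundary, compare \cite{GJ86,DeM21}.

\begin{lemma}\label{Lem-m}
There is a nonnegative measure $m$, concentrated on $\Gamma_0$ and of total mass $n|T|$, such that for every $\varphi\in C^\infty(\R^{n+1})$,
\[
\lim_{\ep\to0}\int2\varphi\,h_\ep(x_{n+1})(1-\nu_{n+1}^2)\rd\mu=\int\varphi\rd m .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq-FV} with $X=\varphi\,\zeta_\ep(x_{n+1})e$, which vanishes on $\R^n$, we find
\[
\int2\varphi\,h_\ep(x_{n+1})(1-\nu_{n+1}^2)\rd\mu=\int\zeta_\ep(x_{n+1})\,(n\varphi\nu-\nabla^\Sigma\varphi)\cdot e\rd\mu .
\]
The right side converges as $\ep\to0$, and the left side is nonnegative when $\varphi\ge0$. The limit is therefore a nonnegative distribution with compact support, that is, a finite measure $m$, and
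\begin{equation}\label{eq-m}
\int\varphi\rd m=\int(n\varphi\nu-\nabla^\Sigma\varphi)\cdot e\rd\mu .
\end{equation}
Taking $\varphi=1$ and using \eqref{eq-GG} with $X=e$, we see that its mass is $n|T|$.

Next let $\varphi$ be a cut-off function between $B_r(x)$ and $B_{2r}(x)$, with $r\le1/2$. By \eqref{eq-m} and \eqref{eq-growth},
\[
m(B_r(x))\le(n+2/r)\,\mu(B_{2r}(x))\le C'r^{n-1}.
\]
Since $\mcH^{n-1}(\sing\Sigma)=0$, it follows that $m(\sing\Sigma)=0$. Finally, if $\spt\varphi$ misses $\sing\Sigma$, then by Lemma \ref{Lem-reg}(1) and the divergence theorem on $\reg\Sigma$, \eqref{eq-m} becomes
\[
\int\varphi\rd m=-\int_{\p(\reg\Sigma)}\varphi\,\eta\cdot e\rd\mcH^{n-1}.
\]
As $\eta\cdot e=0$ wherever the tangent plane is horizontal, $m$ is concentrated on $\Gamma_0$.
\end{proof}

\subsection{The Plancherel argument}
For a finite measure $\beta$ we write $\widehat\beta(\xi)=\int\exp(-2\pi{\rm i}\,\xi\cdot x)\rd\beta(x)$.

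\begin{proof}[Proof of Theorem \ref{Thm-curl}]
Consider the continuous function $Q=|\widehat\M|^2-|\tr\widehat\M|^2$.

\medskip
\noindent{\bf Step 1.} We show that $Q\ge0$.

From \eqref{eq-M},
\[
(\tr\M)I-\M=n\chi I\,\mcL^{n+1}-(I-\nu\otimes\nu)\,\bar\mu+2\sigma(I-e\otimes e)\,\lambda ,
\]
and \eqref{eq-double} says that this measure is divergence-free. Hence $\widehat\M(\xi)\,\omega=(\tr\widehat\M(\xi))\,\omega$ for $\xi\ne0$, where $\omega=\xi/|\xi|$. In particular $\widehat\M:(\omega\otimes\omega)=\tr\widehat\M$, and expanding the square gives
\begin{equation}\label{eq-square}
\big|\widehat\M-(\tr\widehat\M)\,\omega\otimes\omega\big|^2=|\widehat\M|^2-2|\tr\widehat\M|^2+|\tr\widehat\M|^2=Q .
\end{equation}

\medskip
\noindent{\bf Step 2.} We integrate $Q$ against a Gaussian.

For $\de,\ep>0$, let
\[
K(x)=h_\de(x_1)\cdots h_\de(x_n)\,h_\ep(x_{n+1}),\qquad
\widehat K(\xi)=\exp(-\pi\de^2|\xi'|^2-\pi\ep^2\xi_{n+1}^2).
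\]
For finite real measures $\beta,\gamma$, Fubini's theorem gives Plancherel's identity in the form
\[
\int\widehat\beta\,\overline{\widehat\gamma}\,\widehat K\rd\xi=\iint K(x-y)\rd\beta(x)\rd\gamma(y).
\]
The bilinear form $b(A,B)=A:B-\tr A\tr B$ satisfies, for unit vectors $u,v$,
\[
b(I,I)=-n(n+1),\qquad b(I,u\otimes u)=-n,\qquad b(u\otimes u,v\otimes v)=(u\cdot v)^2-1 .
\]
Pairing the three terms of \eqref{eq-M} with one another, and noting that $b(e\otimes e,e\otimes e)=0$, we obtain
\begin{equation}\label{eq-Planch}
\begin{aligned}
\int Q\widehat K\rd\xi={}&-n(n+1)\int\chi\,(K*\chi)\rd x+2n\int K*\chi\rd\bar\mu\\
&-4n\sigma\int\chi\,(K*\lambda)\rd x+4\sigma\int(K*\lambda)(1-\nu_{n+1}^2)\rd\bar\mu\\
&-\iint K(x-y)\big(1-(\nu(x)\cdot\nu(y))^2\big)\rd\bar\mu(x)\rd\bar\mu(y).
\end{aligned}
\end{equation}
The double integral is nonnegative. Calling the other four integrals on the right $J_1,\dots,J_4$, in order, we thus have
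\begin{equation}\label{eq-J}
\int Q\widehat K\rd\xi\le-n(n+1)J_1+2nJ_2-4n\sigma J_3+4\sigma J_4 .
\end{equation}

\medskip
\noindent{\bf Step 3.} We let $\de,\ep\to0$, with $\ep$ much smaller than $\de$.

We have $K*\lambda(x)=g_\de(x')h_\ep(x_{n+1})$, where
\[
g_\de(x')=\de^{-n}\int_T\exp(-\pi|x'-y'|^2/\de^2)\rd y'\in[0,1].
\]
Fix $\de$ and let $\ep\to0$. By symmetry, \eqref{eq-GG} and Lemma \ref{Lem-m},
\begin{align*}
J_3&=\int_\Om\Div(g_\de\zeta_\ep e)\rd x=\int g_\de\zeta_\ep\nu_{n+1}\rd\mu\ \longrightarrow\ \int g_\de\nu_{n+1}\rd\mu=\int g_\de\rd\lambda,\\
J_4&=\int2g_\de h_\ep(1-\nu_{n+1}^2)\rd\mu\ \longrightarrow\ \int g_\de\rd m .
\end{align*}
As $\de\to0$, the function $g_\de$ tends to the characteristic function of $T$ in $L^1(\R^n)$. By Lemma \ref{Lem-reg}(2) it tends to $1/2$ at each point of $\Gamma_0$, hence $m$-a.e. We can therefore choose $\de_k\to0$, and then $\ep_k\le\de_k^2$, so that along the corresponding kernels $K_k$,
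\[
J_3\to|T|,\qquad J_4\to\tfrac12m(\R^{n+1})=\tfrac n2|T| .
\]

The kernels $K_k$ form an approximate identity, so $J_1\to2|\Om|$. At a point $x\in\reg\Sigma\cap\R^{n+1}_+$ with $\nu'(x)\ne0$, dominated convergence and $\ep_k/\de_k\to0$ give
\begin{align*}
K_k*\chi(x)&=\int\exp(-\pi|z|^2)\,\chi(x'+\de_kz',\,x_{n+1}+\ep_kz_{n+1})\rd z\\
&\longrightarrow\int_{\{z'\cdot\nu'(x)<0\}}\exp(-\pi|z|^2)\rd z=\frac12 .
\end{align*}
By Lemma \ref{Lem-reg}(1), this covers $\mu$-a.e.\ $x$. Since $0\le K_k*\chi\le1$, we get $J_2=2\int K_k*\chi\rd\mu\to|\Sigma|$.

\medskip
\noindent{\bf Conclusion of the proof.}
We have $Q\ge0$ and $0<\widehat K_k\to1$ pointwise. Fatou's lemma, \eqref{eq-J} and \eqref{eq-Mink} yield
\begin{align*}
\int Q\rd\xi&\le-2n(n+1)|\Om|+2n|\Sigma|-4n\sigma|T|+2n\sigma|T|\\
&=2n\big(|\Sigma|-\sigma|T|-(n+1)|\Om|\big)=0 .
\end{align*}
So $Q\equiv0$, and \eqref{eq-square} shows that $\widehat\M(\xi)$ is a multiple of $\xi\otimes\xi$ for every $\xi\neq0$. Therefore $\xi_l\widehat\M_{jk}=\xi_k\widehat\M_{jl}$, which is the assertion.
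\end{proof}

\section{Proof of the Alexandrov-type theorem}\label{Sec-4}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $S$ be a connected component of $\reg\Sigma\cap\R^{n+1}_+$.

\medskip
\noindent{\bf Step 1.} $S$ lies on a unit sphere.

We work in a small ball around a point of $S$, to which we extend $\nu$ as a $C^1$ vector field. There $\nabla\chi=-\nu\mu$, so that $\M_{jk}=\chi\de_{jk}+\nu_j\p_k\chi$. Fixing $j$ and setting $f=\nu_j-x_j$, we can write this as
\[
\M_{jk}=\p_k(x_j\chi)+f\,\p_k\chi .
\]
The product rule applies to the last term, because $f$ is $C^1$ and $\p_k\chi$ is a measure. Theorem \ref{Thm-curl} then gives
\[
0=\p_l(f\,\p_k\chi)-\p_k(f\,\p_l\chi)=\p_lf\,\p_k\chi-\p_kf\,\p_l\chi=(\nu_l\p_kf-\nu_k\p_lf)\,\mu
\]
for all $k,l$. Thus $\nabla f$ is parallel to $\nu$ along $S$, and $f$ is locally constant on $S$. Since $j$ is arbitrary, there is a point $a$ with $\nu(x)=x-a$ on $S$. In particular, $S$ is an open subset of the connected manifold $D=\p B_1(a)\cap\R^{n+1}_+$.

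\medskip
\noindent{\bf Step 2.} $\overline S$ is a whole sphere or a whole $\theta$-cap.

A closed $\mcH^{n-1}$-null set $F$ does not disconnect a connected $n$-manifold. Indeed, in a coordinate ball, the radial projection of $F$ from a point $p\notin F$ is $\mcH^{n-1}$-null. So $p$ is joined to a dense set of points by segments missing $F$, and the complement of $F$ in each such ball is connected and dense.

Hence $D\setminus\sing\Sigma$ is connected. The set $S$ is open in it. It is also closed in it, since a limit point of $S$ in $D\setminus\sing\Sigma$ belongs to $\reg\Sigma\cap\R^{n+1}_+$, and so to $S$. It follows that $S=D\setminus\sing\Sigma$ and $\overline D=\overline S\subset\Sigma$.

If $a_{n+1}\ge1$, then $\overline S$ is a unit sphere. Otherwise $|a_{n+1}|<1$, and $\overline S\cap\R^n$ is an $(n-1)$-sphere. It has positive $\mcH^{n-1}$-measure, so it contains a point $x\in\reg\Sigma$. By continuity $T_x\Sigma=T_x\p B_1(a)$, which is not horizontal. Thus $x\in\Gamma_0$, and Young's law gives $\cos\theta=(x-a)\cdot e=-a_{n+1}$. This says that $\overline S$ is a $\theta$-cap of radius $1$.

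\medskip
The components $S$ are disjoint, and each has the area of a unit sphere or of a unit $\theta$-cap. Since $|\Sigma|<\infty$, there are finitely many of them. They carry $\mu$, so $\Sigma=\spt\mu$ is the union of their closures. Scaling back, the common radius is $n/c$.
\end{proof}

\end{document}
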